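# Worst-Case Optimal Covering by Disks: Rectangles under a Radius Bound, and the Disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fekete, Gupta, Keldenich, Scheffer and Shah determined the total disk area that guarantees a covering of a $\lambda\times1$ rectangle. We extend their theorem to disks of radius at most $R$, for every $R\ge3/2$. Write $\lambda=kw+x$, where $w=\sqrt{4R^2-1}$, $k$ is an integer and $0<x\le w$. The critical covering area is exactly $\pi\big(kR^2+\frac14(1+x^2+\min\{x,1\}^2)\big)$, unless $x$ lies in an interval of length about $0.07$ around $1$; there we determine it up to $3\pi/256$. We also settle the problem for a circular container: disks of total area $9\pi/4$ can always cover the unit disk. This value is tight, and improves the bound $2.97\pi$ of Dumitrescu and Jiang.

## 1 Introduction

Suppose that we know only the total area of a collection of disks. How large must this area be before we can be sure that the disks can cover a given container? The threshold is called the *critical covering area*.

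For rectangles, Fekete et al. [2] found this threshold. It grows quadratically with the length of the rectangle, because one huge disk can waste nearly all of the area. They asked for tight bounds when the radii are bounded, and for the threshold of a circular container. We answer the first question for large radius bounds, apart from a narrow exceptional range, and the second completely.

### 1.1 Related Work

Moon and Moser [5] showed that squares of total area $3$ can cover the unit square. L. Fejes Tóth conjectured that the factor $3$ suffices for covering any planar convex body by smaller homothetic copies. Dumitrescu and Jiang [1] confirmed this for the disk, with the factor $2.97$. We know of no later improvement. The lower bound $9/4$, given by three congruent disks, is classical.

For radii at most $R$, where $R\geq 3/2$, Lemma 3 of [2] shows that area $\frac\pi2\big(\sqrt{R^4+1}+1\big)^{1/2}\lambda$ suffices for a $\lambda\times1$ rectangle. The same authors later treated equilateral triangles and two families of isosceles triangles [3].

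Several of our ingredients have predecessors. Covering rectangular pieces by single or stacked disks and recursing comes from [2]. Covering a disk piece by piece with caps and sectors is in the spirit of [1]. Ring decompositions were used for packing in [4].

### 1.2 Our Contribution

Theorem 1 extends the main theorem of [2] to bounded radii. The critical area turns out to increase by exactly $\pi R^2$ per length $\sqrt{4R^2-1}$, up to the stated exception. For $R=3/2$, this lowers the area needed per unit length of a long rectangle from about $0.930\pi$ to the optimal value of about $0.796\pi$. Theorem 2 gives the exact critical area of the disk.

We use three results of [2], which have computer-aided proofs. Our own arguments need only a pocket calculator.

## 2 Preliminaries

A collection $D$ consists of finitely many closed disks, named by their radii $r_1\ge\dots\ge r_n$. The *weight* of $r_i$ is $u_i=r_i^2$, and $W(D)=\sum u_i$ is the total area divided by $\pi$. The *critical weight* of a container is the infimum of all $W$ such that every collection of weight at least $W$ can cover it. For a $\lambda\times1$ rectangle we denote it by $W^*(\lambda)$, and by $W_R^*(\lambda)$ if only radii at most $R$ are allowed.

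**Known results.** Let $\lambda\ge1$ and $\lambda_2=(\sqrt7/2-1/4)^{1/2}\approx1.0358$. The following hold for a $\lambda\times1$ rectangle.

- **(A)** [2, Theorem 1] We have $W^*(\lambda)=3\big(\frac{\lambda^2}{16}+\frac5{32}+\frac9{256\lambda^2}\big)$ for $\lambda<\lambda_2$, and $W^*(\lambda)=\frac{\lambda^2+2}4$ otherwise. Weight exactly $W^*(\lambda)$ suffices.
- **(B)** [2, Lemma 3] If all weights are at most $0.86$, then weight $\frac{195}{256}\lambda$ suffices.
- **(C)** [2, Lemma 4] If all radii are at most $3/8$, then weight $0.61\lambda$ suffices.

For any $x>0$, let $f(x)$ be the critical weight of an $x\times1$ rectangle. By (A) and scaling, $f(x)=\frac14(1+x^2)+\chi(x)$, where
$$\chi(x)=\begin{cases}\frac14\min\{x,1\}^2,&x\notin(1/\lambda_2,\lambda_2),\\[2pt] \frac1{256}(27x^4+56x^2-16),&1/\lambda_2\le x\le1,\\[2pt] \frac1{256}(27x^{-2}+56-16x^2),&1\le x\le\lambda_2.\end{cases}$$
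The function $\chi$ increases with slope at most $7/8$ on $(0,1]$ and is non-increasing on $[1,\infty)$. It lies between $\frac{64}{256}\min\{x,1\}^2$ and $\frac{67}{256}\min\{x,1\}^2$. Hence an $a\times b$ rectangle can be covered by any collection of weight
$$\tfrac14(a^2+b^2)+\tfrac{67}{256}\min\{a,b\}^2.\tag{1}$$
If all radii are at most $r$, then applying (C) to an enlarged rectangle shows that the following weight also suffices:
$$0.61\max\{a,\tfrac83r\}\max\{b,\tfrac83r\}.\tag{2}$$

**Caps.** Let $U$ be the unit disk. A *cap* of half-angle $\phi$ is the convex hull of an arc of $\partial U$ with central angle $2\phi$. Its height is $1-\cos\phi$. If $\phi\le\pi/2$, then every disk of radius at most $1$ that contains both ends of the arc contains the cap.

Two disks of radii $\sin\alpha$ and $\sin\alpha'$, with $\alpha,\alpha'\le\pi/2$, can cover a cap of half-angle $\alpha+\alpha'$. To see this, use consecutive chords $AX$ and $XC$ as their diameters. The disks cover the caps over these chords. By Thales' theorem they also cover the two right triangles into which the altitude from $X$ splits $AXC$. Their weight is
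$$\sin^2\alpha+\sin^2\alpha'=1-\cos(\alpha+\alpha')\cos(\alpha-\alpha').\tag{3}$$
In particular, *two disks of radius at most $1$ and total weight $p\ge1$ can cover a cap of height $p$.*

**Rings.** For $0<b<1$, let $\mathcal A_b=\{z:1-b\le|z|\le1\}$. The disk $|z|\le1-b$ is its *core*. Define
$$\theta_b(u)=\begin{cases}\arctan\dfrac{\sqrt{4u-b^2}}{2-b},&b^2/4\le u\le b/2,\\[6pt] \arcsin\sqrt u,&b/2\le u\le1.\end{cases}$$
A disk of weight $u$ can cover a sector of $\mathcal A_b$ of half-angle $\theta=\theta_b(u)$. It suffices to cover the four corners, because the sector lies in the union of their convex hull and the cap over its outer arc. In the first case, the circle through the corners has weight $\frac14(b^2+(2-b)^2\tan^2\theta)=u$. In the second, the disk with the outer chord as diameter covers both bounding radii down to distance $1-2u\le1-b$ from the origin.

The two pieces of $\theta_b$ have the same value and derivative at $b/2$, so $\theta_b$ is concave on $[b^2/4,1/2]$. Also, $\theta_b(u)$ is non-increasing in $b$.

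## 3 High-Level Description

Let $g(x)=\frac14(1+x^2+\min\{x,1\}^2)$. Then $g\le f\le g+\frac3{256}$, and $f=g$ outside $(1/\lambda_2,\lambda_2)$.

**Theorem 1.** *Let $R\ge3/2$ and $w=\sqrt{4R^2-1}$. Let $\lambda=kw+x$ with an integer $k\ge0$ and $0<x\le w$. Then*
$$kR^2+g(x)\le W_R^*(\lambda)\le kR^2+f(x).$$
*The two bounds coincide unless $1/\lambda_2<x<\lambda_2$, and they never differ by more than $3/256$.*

For $k=0$ the radius bound has no effect, and the upper bound is the exact value from (A).

**Theorem 2.** *Every collection of disks of weight at least $9/4$ can cover $U$. For every smaller positive weight, there is a collection that cannot.*

### 3.1 Proof Components

The first lemma supplies the worst cases.

**Lemma 3.** *The lower bound of Theorem 1 holds. Three disks of radius less than $\sqrt3/2$ cannot cover $U$.*

The second says that a cap costs one unit of weight per unit of height, plus $1/4$.

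**Lemma 4.** *A cap of height $h\le0.9$ can be covered by any collection of weight $h+\frac14$. If $h\le\frac12$, then weight $2h-h^2$ suffices.*

The third gives a linear cost for sectors of rings.

**Lemma 5.** *Let $\frac14\le b\le0.52$ and $\kappa\ge1.224b$. Let $v\in[0.295b^2,\frac12]$ satisfy $v\le\kappa\theta_b(v)$. Disks of weight at most $v$ each can cover a sector of $\mathcal A_b$ of half-angle $\psi\le\pi$ if their total weight is at least $\kappa\psi+0.295b^2$. If every weight exceeds $0.295b^2$, then total weight $\kappa\psi$ suffices.*

### 3.2 Proof Overview

Both theorems are proved by induction on the number of disks. For Theorem 1, either (B) applies, or the largest disk cuts a piece off the rectangle at no loss.

For Theorem 2 we use two kinds of routines. The first covers a large cap with two or four disks and leaves the opposite cap to Lemma 4. The second covers a core, with the largest disk or by induction, and leaves the surrounding ring to Lemma 5.

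## 4 Proofs

### 4.1 Proof of Lemma 3

A disk of radius less than $\sqrt3/2$ covers less than a third of $\partial U$. This proves the second claim.

For the first, choose $x'<x$ close to $x$, with $x'>1$ if $x>1$, and let $\eta=(x-x')/(k+1)$. Take $k$ disks of radius $R$, a disk $M$ of diameter $\sqrt{1+x'^2}$, and a disk $N$ of diameter slightly less than $\min\{x',1\}$. The total weight can be made arbitrarily close to $kR^2+g(x)$. Suppose that these disks cover $[0,\lambda]\times[0,1]$.

**Case $x\le1$.** Consider the four pairwise disjoint point sets
$$\{(j(w+\eta)+\sigma,\ (j+\tau)\bmod2):0\le j\le k\},\qquad\sigma\in\{0,x'+\eta\},\ \tau\in\{0,1\}.$$
Together they form the corners of $k+1$ rectangles of size $(x'+\eta)\times1$, separated by gaps of width $w-x'>\sqrt2$. The disk $M$ contains at most two of these corners, and $N$ at most one. So one of the four sets avoids $M\cup N$. Its $k+1$ points have pairwise distances greater than $2R$, so $k$ disks cannot cover them.

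**Case $x>1$.** Start a walk at a left corner. Whenever the current point lies in a disk other than $N$, of diameter $\sqrt{1+y^2}$ with $y\in\{w,x'\}$, move $y+\eta$ to the right and switch to the opposite horizontal side. That disk does not contain the next point. It contains no later point either, because these are more than $y+1$ away.

So each disk is used at most once. The walk therefore stays in the rectangle and ends at a point of $N$.

The walks from the two left corners must end on the same side, because $N$ has diameter less than $1$. Hence they have different numbers of steps, say $j<j'$. The first ends at abscissa at most $j(w+\eta)$, and the second at abscissa at least $j(w+\eta)+x'$. These two points cannot both lie in $N$. ∎

### 4.2 Covering with a Radius Bound — Proof of Theorem 1

For $\lambda=kw+x>0$, put $G(\lambda)=kR^2+f(x)$. We show that weight $G(\lambda)$ suffices. For $k=0$ this is (A), so let $k\ge1$. Note that $w\ge2\sqrt2$.

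**Small disks.** Suppose $u_1\le0.86$, and let $E=\frac{195}{256}$. Then
$$R^2-Ew=\tfrac14(1+w^2)-Ew>0.095,\qquad f(x)-Ex\ge g(x)-Ex\ge\tfrac12-E^2>-0.081.$$
Thus $G(\lambda)\ge E\lambda$, and (B) applies.

**A large disk.** Otherwise $r_1$ covers a piece of height $1$ and width $y=\sqrt{4u_1-1}\in(1.5,w]$. By induction, it is enough to show that
$$\Gamma:=G(\lambda)-G(\lambda-y)-\tfrac14(1+y^2)\ge0.$$
If $x>y$, put $t=x-y$. Then $\Gamma=ty/2-\chi(t)\ge0$, because $\chi(t)\le t/2$.

If $x\le y$, put $s=w-y$ and $t=y-x$. Then $\lambda-y=(k-1)w+(x+s)$, and
$$\Gamma=st/2-\big(\chi(x+s)-\chi(x)\big).$$
For $x\ge1$ this is non-negative, because $\chi$ is non-increasing there. For $x<1$, put $\delta=1-x$. The bracket is at most $\frac78\min\{s,\delta\}$, so we need $st\ge\frac74\min\{s,\delta\}$.

Since $t\ge\delta$, this holds if $s\ge\frac74$ or $t\ge\frac74$. Otherwise $(\frac74-s)(\frac74-t)>0$, which gives
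$$st\ge\tfrac74(s+t-\tfrac74)=\tfrac74(w-x-\tfrac74)\ge\tfrac74\delta.$$
Together with Lemma 3, this proves Theorem 1. ∎

### 4.3 Covering Caps — Proof of Lemma 4

Let the cap have half-angle $\phi<\pi/2$ and horizontal base $AC$ of length $2c$, so that $c^2=2h-h^2\le h+\frac14$. If $r_1\ge c$, then $r_1$ covers the cap. Otherwise write $r_1=\sin\alpha$ with $\alpha<\phi$, and use a chord $AX$ of the cap as a diameter of $r_1$. This covers the part of the cap between $A$ and the vertical line through $X$.

**Using one disk.** Suppose $\alpha\ge\phi/2$, and put $\beta=\phi-\alpha$. The uncovered part lies in the axis-parallel rectangle with diagonal $XC$. This diagonal has length $2\sin\beta$, and the rectangle has height $y=2\sin\alpha\sin\beta\le h$. We have $\cos(\alpha-\beta)=y+1-h$. By (1) and (3), it suffices to have total weight
$$\sin^2\alpha+\sin^2\beta+\tfrac{67}{256}y^2=2h-h^2-(1-h)y+\tfrac{67}{256}y^2.$$
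This expression is convex in $y$, and it is at most $h+\frac14$ at both $y=0$ and $y=h$.

**Using two disks.** Suppose $\alpha<\phi/2$. Then $r_1$ covers a piece of width $2\sin\alpha\cos(\phi-\alpha)<c$. Its weight per unit of width is $\sin\alpha/(2\cos(\phi-\alpha))$. This ratio increases with $\alpha$, so it is at most $\frac12\tan(\phi/2)=h/(2c)$.

Place $r_2$ in the same way at $C$. The uncovered part lies in an $L\times h$ rectangle, where $L=2c\xi$ and $0<\xi<1$. We have $u_1+u_2\le h(1-\xi)$. Hence weight at least $\frac14+h\xi$ remains, and all remaining radii are at most $r$, where $r^2=h(1-\xi)/2$. There are three cases.

*(a) $L\le\lambda_2h$.* Both sides are at most $0.94$. So (1) is at most $\frac14(0.94)^2+\frac3{256}+\frac12hL\le\frac14+h\xi$.

*(b) $L>\lambda_2h$ and $\xi\le\frac23$.* By (A), we need $c^2\xi^2+\frac12h^2-h\xi\le\frac14$. The left side is convex in $\xi$ on $[h/(2c),\frac23]$. At the left endpoint it is at most $h^2/4$. At the right endpoint it equals $\frac29h+\frac1{18}h^2\le0.245$.

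*(c) $\xi>\frac23$.* Here $\frac83r\le\frac83\sqrt{h/6}<\frac43\sqrt h\le L$. By (2), it suffices to bound $0.61Lh$ and $0.61L\cdot\frac83r$. The first is at most $1.22h\xi\le\frac14+h\xi$. For the second, use $\xi^2(1-\xi)\le\frac4{27}$ and $\sqrt{2-h}\le(3.21-h)/2.2$ to get
$$0.61L\cdot\tfrac83r\le0.886\,h\sqrt{2-h}\le\tfrac23h+(0.627h-0.402h^2)\le h\xi+\tfrac14.$$

This proves the first claim. If $h\le\frac12$, the cap is contained in the circular segment of half-angle $\pi/3$ with the same base. That segment is a copy of the cap of height $\frac12$, scaled by $2c/\sqrt3$. So weight $\frac34\cdot\frac43c^2=2h-h^2$ suffices. ∎

### 4.4 Covering Rings — Proof of Lemma 5

**Small disks in a strip.** We first show that disks of weight at most $0.295$ each, and of total weight $0.612L+0.295$, can cover an $L\times1$ rectangle.

Consider two disks with weights $\frac9{64}\le u'\le u\le0.295$. Stacked, they cover rectangles of heights $\frac12\pm2(u-u')$ and common width
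$$a=\sqrt{2(u+u')-\tfrac14-4(u-u')^2}.$$
We claim that $u+u'\le0.612a$. Since $a$ is concave in $(u,u')$, it suffices to check the three vertices of the domain. There $(u+u',a^2)$ equals $(0.28125,\,0.3125)$, $(0.435625,\,0.5259\ldots)$ and $(0.59,\,0.93)$, and the claim holds.

Use such pairs as long as possible, which preserves the hypothesis for the remaining length $L$. At most one disk of radius greater than $3/8$ is left. If $L\ge1$, discard it and apply (C). If $0<L<1$, apply (1), since $\frac14+\frac{131}{256}L^2\le0.295+0.612L$.

**Bending the strip.** The map $(s,t)\mapsto(1-t)e^{is}$ is $1$-Lipschitz on $[-\psi,\psi]\times[0,b]$, and maps this rectangle onto the sector. In a covering of the rectangle, we may project all centers onto the rectangle and then apply the map to them. This gives a covering of the sector with the same radii. Hence disks of weight at most $0.295b^2$ each can cover the sector if their total weight is $1.224b\psi+0.295b^2$.

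**Larger disks.** We claim that $u\le\kappa\theta_b(u)$ for all $u\in[0.295b^2,v]$. By concavity, only $u=0.295b^2$ needs checking. There $\theta_b(u)\ge t-t^3/3$ with $t=\sqrt{0.18}\,b/(2-b)$, so it suffices that
$$(1-t^2/3)/(2-b)\ge0.5681.$$
The left side is at least $0.998/1.75$ for $b\le0.3$, and at least $0.992/1.7$ for $b\ge0.3$.

Now let the disks of weight greater than $0.295b^2$ cover consecutive sectors. Each uses at most weight $\kappa$ per unit of half-angle. The small disks cover whatever remains. ∎

### 4.5 Covering a Disk — Proof of Theorem 2

Tightness follows from Lemma 3. For the upper bound, we may shrink the disks so that $W(D)=\frac94$, and we may assume $r_1<1$. By induction, a proper subcollection of weight at least $\frac94\rho^2$ can cover a disk of radius $\rho$. Put $p=u_1+u_2$.

**The ring criterion.** Let $b,\kappa,v$ be as in Lemma 5, and call $e(u)=u-\kappa\theta_b(u)$ the *excess* of a disk. Suppose that a subcollection $C$ covers the core, that further disks forming a set $X$ cover consecutive sectors of $\mathcal A_b$, and that all other disks have weight at most $v$. By Lemma 5, we can complete the covering if
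$$F:=W(C)+\sum_{r_i\in X}e(u_i)+\pi\kappa+0.295b^2\le\tfrac94.\tag{4}$$
The *thick ring* is the choice $b=0.52$, $\kappa=2/\pi$, $v=\frac12$. For it, (4) holds if $W(C)+\sum e(u_i)\le0.17$.

#### 4.5.1 Handling Large Disks

**(D-1.1)** Suppose $p\ge1.1$. The two largest disks cover a cap of height $p$. The opposite cap has height $h=2-p\le0.9$, and weight $h+\frac14$ remains. So Lemma 4 applies.

**(D-1.2)** Suppose $p<1.1$ and $r_1\ge0.8$, so that $u_2<\frac12$. Use the thick ring, and center $r_1$ at distance $d=r_1-0.48$ from the origin. It covers the core. It also covers a sector of half-angle $\theta$, where $\cos\theta=0.3848/d-0.48$. As in (4), it therefore suffices that $r_1^2-\frac2\pi\theta\le0.17$.

The derivative $\theta'=0.3848/(d^2\sin\theta)$ is decreasing, so $r_1^2-\frac2\pi\theta$ is convex in $r_1$. Its values at $r_1=0.8$ and $r_1=1$ are less than $0.155$ and $0.168$.

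#### 4.5.2 Handling Small Disks

Suppose $r_1\le\frac12$. Call a disk *light* if its weight is at most $0.09$, and *heavy* otherwise.

**(D-2.1)** Suppose that the light disks have total weight at least $\frac{63}{64}$. Collect light disks in decreasing order until their weight $m$ first reaches $\frac{63}{64}$. Define $b$ by $m=\frac94(2b-b^2)$. Since $m<1.075$, we have $0.25\le b\le0.28$. The other disks have weight $\frac94(1-b)^2$ and cover the core by induction.

Apply Lemma 5 to the collected disks, with $\kappa=1.224b$ and $v=0.09$. This choice is valid, because $\kappa\theta_b(v)\ge0.306\,\theta_{0.28}(0.09)>0.091$. We have
$$m-\pi\kappa\ge b(0.6546-2.25b)>0.$$
So we are done if every collected disk has weight greater than $0.295b^2$. Otherwise the last one does not, so $m-0.295b^2<\frac{63}{64}$. This forces $b<0.257$. Then $m-\pi\kappa\ge0.295b^2$, and Lemma 5 applies again.

**(D-2.2)** Otherwise, the heavy disks have total weight greater than $1.265$. Use the thick ring. At $u=0.09$, $0.2304$ and $0.25$, the ratio $\kappa\theta_b(u)/u$ exceeds $1.41$, $1.37$ and $1.33$, respectively. By concavity,
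$$e(u)\le-0.37u\ \text{ on }[0.09,0.2304],\qquad e(u)\le-0.33u\ \text{ on }[0.09,0.25].$$
Let $X$ consist of all heavy disks outside $C$, where $C$ is chosen as follows.

If $r_1\ge0.48$, take $C=\{r_1\}$. Then $W(C)+\sum e(u_i)\le0.25-0.33\cdot1.015<0$.

If $r_1<0.48$, add disks to $C$ in increasing order until $W(C)\ge\frac94(0.48)^2=0.5184$. By induction, $C$ covers the core. If $C$ contains only light disks, then
$$W(C)+\sum e(u_i)\le0.6084-0.37\cdot1.265<0.17.$$
Otherwise $W(C)<0.75$ and all other disks are heavy. Their half-angles sum to at least $\frac\pi2\cdot1.37\cdot1.5>\pi$, so they cover the ring.

#### 4.5.3 Placing $r_1$ in the Center

It remains to treat $\frac12\le r_1\le0.8$ and $p<1.1$. Here $u_3\le u_2\le0.55$ and $n\ge5$. Put
$$b=\max\{1-r_1,\tfrac14\},\qquad C=\{r_1\},\qquad\mu=u_1+0.295b^2,$$
so that $F=\mu+\sum e(u_i)+\pi\kappa$. As a function of $u_1$, the quantity $\mu$ has slope between $0.7$ and $1$. Evaluating at $u_1=0.64$ gives
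$$\mu-0.55u_1\le0.3065.\tag{5}$$

All disks that we put in $X$ will have weight at least $b/2$. So in this subsection we write $e(u)=u-\kappa\arcsin\sqrt u$. We will always have $\kappa\le2/\pi$, so $0<e'\le1-\kappa$ on $[0.16,0.64]$.

Let $\nu(v)=v/\arcsin\sqrt v$. With $\alpha=\arcsin\sqrt v$, its derivative $\frac1\alpha\big(1-\frac{\tan\alpha}{2\alpha}\big)$ is positive and decreasing for $0<v\le\frac12$. The tangent at $v=\frac14$ therefore gives
$$\pi\nu(v)\le0.827+2.7v.\tag{6}$$

**(D-3.1)** Suppose $r_1\le0.68$ and $\nu(u_4)\le\kappa:=\max\{1.224b,\nu(\frac14)\}$. Take $v=\max\{u_4,\frac14\}$, and let $X$ contain those of $r_2,r_3$ whose weight exceeds $v$. Then $F\le\mu+\pi\kappa+2\max\{0,e(u_1)\}$.

If $\kappa=\nu(\frac14)=\frac3{2\pi}$, then $F\le0.493+1.5+2\cdot0.106<\frac94$.

Otherwise $\kappa=1.224(1-r_1)$ and $e(u_1)\le r_1^2-\kappa r_1$. So $F$ is at most the larger of $\mu+\pi\kappa$ and $\mu+\pi\kappa+2r_1^2-2\kappa r_1$. Both are convex quadratics in $r_1$. They are less than $2.247$ at $r_1=0.5$ and less than $2.12$ at $r_1=0.68$.

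**(D-3.2)** Suppose $r_1>0.68$ and $r_4\le0.4$. Then $b<0.32$, and we may take $\kappa=0.392$ and $v=0.16$. Choosing $X$ as before gives
$$F\le\mu+2e(\min\{u_1,1.1-u_1\})+0.392\pi.$$
Since $e'>0.6$ on $[0.46,0.55]$, the right side is largest at $u_1=0.55$. There it is less than $0.5697+0.4450+1.2316<\frac94$.

If neither routine applies, then $u_4\ge\max\{0.16,b/2\}$. Moreover, $\nu(v)\ge1.224b$ whenever $\max\{u_4,0.225\}\le v\le\frac12$. For $r_1\le0.68$ this follows from the failure of (D-3.1), and for $r_1>0.68$ from $\nu(0.225)>0.455$.

Put $q=u_3+u_4$. If $q\ge1$, the pairs $r_1,r_2$ and $r_3,r_4$ each cover half of $U$. So assume $q<1$, and define
$$\alpha_i=\arcsin r_i,\qquad y=\cos(\alpha_3+\alpha_4),\qquad\Delta=\alpha_3-\alpha_4,\qquad\ell=y(1-\cos\Delta).$$
By (3), we have $y>0$ and $q=1-y+\ell$. From $0.4115<\alpha_4\le\alpha_3<0.8355$ we get $\Delta<0.424$ and $\ell\le0.09y$.

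The next two routines take $X=\{r_2,r_3,r_4\}$ and $\kappa=\nu(v)$ with $v\ge0.225$. In particular, $e(v)=0$ and $e'\le0.55$.

**(D-3.3)** Suppose $y<0.55$ and $p+\ell\le2y+0.003$. Take $v=(1-y)/2$. Then $\arcsin\sqrt v=(\alpha_3+\alpha_4)/2$, so $u_4\le v\le u_3$ and $e(u_3)+e(u_4)=q-2v=\ell$. Moreover,
$$e(u_2)\le0.55(u_2-v)\le0.55(2.003-5v-\ell-u_1).$$
By (5), (6) and $\ell\le0.0495$,
$$F\le0.3065+0.55\cdot2.003+0.827+0.45\ell-0.05v<2.247.$$

**(D-3.4)** Suppose $y\ge0.55$. Take $v=0.225$, which is at least $u_4$. To bound $e(u_3)+e(u_4)$, we may increase $\alpha_3$ until $y=0.55$. Then $\Delta<0.166$, and the identity used in (D-3.3) bounds the sum by $0.008$. Also $e(u_2)\le e(1.1-u_1)\le0.55(0.875-u_1)$. Hence
$$F\le0.3065+0.55\cdot0.875+0.008+1.435<2.24.$$

#### 4.5.4 Covering Using the Four Largest Disks

**(D-4.1)** In the only remaining case, $0<y<0.55$ and $p+\ell>2y+0.003$. Put $S=p+q$, so that $1.003+y<S<2.1$. Combining this with $S\ge2q\ge2-2y$ gives $S>\frac43$. Define
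$$z=\begin{cases}S-1,&S\le\frac32,\\ \sqrt{S-5/4},&S\ge\frac32.\end{cases}$$
Then $y\le z<1$. The inequality $y\le z$ is immediate unless $S\ge\frac32$ and $y>\frac12$, and in that case $z^2>y-0.247\ge y^2$.

We cover $U$ in three horizontal layers.

*The top layer*, above height $y$, is a cap that $r_3$ and $r_4$ cover.

*The bottom layer*, below height $-z$, is a cap of height $h=1-z<\frac23$. The disks $r_5,\dots,r_n$ have weight $\frac94-S$. This equals $h+\frac14$ if $S\le\frac32$, and $2h-h^2$ with $h\le\frac12$ otherwise. So they cover this cap by Lemma 4.

*The middle layer* is left for $r_1$ and $r_2$. Put $c=\sqrt{1-y^2}$ and $a=u_1-u_2$, and note that $a\le0.48<c^2$. Split $[-c,c]\times[-z,y]$ into two rectangles of widths $c\pm a/c$. Comparing diagonals with diameters shows that $r_1$ and $r_2$ can cover these rectangles if
$$\Phi:=2p-c^2-a^2/c^2-(y+z)^2\ge0.$$
Since $z\ge y$, the two disks then contain the chords $\{\pm c\}\times[-y,y]$, and hence the caps beyond them. So they cover the whole middle layer.

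It remains to prove $\Phi\ge0$. Substituting $y=1-q+\ell$ gives
$$\Phi=(p-q)(1-z)+(S-1-z)(1+z)-2z\ell-a^2/c^2.$$
Let $a'=u_3-u_4$, so that $a'\le0.39$ and $p-q\ge a+a'$. Since $a'=c\sin\Delta$, we have $\ell=\frac yc\,a'\tan\frac\Delta2\le0.142a'$. Therefore
$$\Phi\ge a\Big(1-z-\frac a{c^2}\Big)+a'(1-1.284z)+(S-1-z)(1+z).\tag{7}$$
Also $S\le u_1+3u_2=4u_1-3a$, which gives $a\le(2.56-S)/3$.

**Case $S\le\frac32$.** Here $y\le z\le\frac12$, so $c^2\ge\frac34$ and $a/c^2\le\frac49(1.56-z)\le1-z$. All three terms in (7) are non-negative.

**Case $S>\frac32$.** Put $\varepsilon=z-\frac12>0$. Then $S\ge\frac32+\varepsilon$ and $a<0.354$, and the last term in (7) equals $\frac32\varepsilon^2+\varepsilon^3$.

If $y\le\frac12$, then $a/c^2\le\frac49(1.06-\varepsilon)$. If $y>\frac12$, then $u_4\le\frac14$, so $S\le3u_1-2a+\frac14$. This gives $a\le(0.67-\varepsilon)/2$, while $c^2\ge0.6975$. In both cases, $a/c^2\le0.481-0.44\varepsilon$. Minimizing over $\varepsilon$, we obtain
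$$a\Big(1-z-\frac a{c^2}\Big)+\tfrac32\varepsilon^2\ge0.019a-0.56a\varepsilon+\tfrac32\varepsilon^2\ge a(0.019-0.0523a)\ge0.$$
Finally,
$$a'(1-1.284z)+\varepsilon^3\ge\min\{0,\ 0.139-0.501\varepsilon\}+\varepsilon^3\ge0,$$
because $\varepsilon^3-0.501\varepsilon>-0.137$ for all $\varepsilon\ge0$. Adding the two estimates gives $\Phi\ge0$.

#### 4.5.5 Concluding the Proof

Section 4.5.1 handles $p\ge1.1$ and $r_1\ge0.8$, and Section 4.5.2 handles $r_1\le\frac12$. Sections 4.5.3 and 4.5.4 handle all other collections. Induction is applied only to proper subcollections, so Theorem 2 follows. ∎

## 5 Conclusion

We have extended the characterization of worst-case rectangle coverings to radius bounds $R\ge3/2$, and shown that the critical covering area of the unit disk is $9\pi/4$.

The result for rectangles is incomplete in two respects. For $k\ge1$ and $1/\lambda_2<x<\lambda_2$, a gap of at most $3/256$ in weight remains. For $R<3/2$ we give no formula; as $R$ decreases, we expect arrangements with several rows of disks to matter. The critical covering area of general triangles, and its analogue for balls in higher dimensions, are natural next questions.
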